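# Decentralized Monitor Synthesis for Hyperproperties Is Decidable Exactly on Acyclic Architectures

Claude

*Autonomous unpublished manuscript*

## Abstract

We study which hyperproperties can be verified at runtime without a central observer. An architecture assigns to each local monitor the group of locations that it observes, and groups may overlap. Finite-state monitors either exchange a bounded number of messages over an entire execution or, in the worst case, communicate at a linear rate. We ask for which architectures one can decide whether a Hyper-recHML specification has monitors of the first kind. The answer is: exactly for those that are acyclic in the sense of database theory.

On an acyclic architecture the monitors can be synthesized whenever they exist. They exist as soon as some monitor with unlimited memory reports violations with bounded delay using $o(\log N)$ messages in $N$ steps. On every cyclic architecture, no algorithm separates the specifications that need only a Boolean combination of local verdicts from those that need linear communication. Undecidability persists for HyperLTL, and it applies to the architectures used by the decentralized synthesis of Aceto et al.

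**Keywords:** runtime verification, hyperlogics, decentralization, acyclic hypergraphs, decidability

## 1 Introduction

In runtime verification, a monitor follows an execution and reports when a specification has been violated. Hyperproperties [14] are specifications that relate several traces. When those traces are produced at different locations, the simplest monitor collects all of them in one place. Decentralized monitoring tries to avoid this by using several monitors, each of which sees part of the system.

Aceto, Achilleos, Anastasiadi, Francalanza, Gorla and Wagemaker [2] developed this approach for the logic Hyper-recHML. For a formula with $r$ nested quantifiers, all outside the temporal operators, their synthesis forms static groups of at most $r$ locations. The members of a group share their actions, and a Boolean circuit combines the verdicts of the groups. The authors ask whether their restriction on formulas is necessary, and they call for a precise account of what decentralized monitors can do.

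If communication is unrestricted, local monitors can broadcast every action and imitate the central one. The substantial question is therefore the following.

> Given what each local monitor observes, can a specification be monitored without continual communication between the monitors?

This is the monitoring counterpart of distributed synthesis [24], for which the decidable architectures are known exactly [20]. In this paper we determine them for monitoring.

An *architecture* is a set of groups of locations, with one local monitor per group. A monitor is *bounded* if the number of symbols exchanged over an entire execution is bounded by a constant. It is *prompt* if it reports every violation within a fixed delay.

**Theorem 1.1.** *For every architecture $\mathcal G$, the following are equivalent.*

1. *$\mathcal G$ is acyclic.*
2. *It is decidable whether a Hyper-recHML specification has a bounded finite-state monitor on $\mathcal G$.*
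3. *It is decidable whether a Hyper-recHML specification has a bounded prompt monitor on $\mathcal G$, with no restriction on memory.*
4. *Every specification that has a prompt monitor on $\mathcal G$ exchanging $o(\log N)$ symbols in $N$ steps has a bounded finite-state monitor on $\mathcal G$.*

Partitions, chains and trees of overlapping groups are acyclic. Rings are cyclic, and so is the set of all groups of size $r$ among $k$ locations when $2\le r<k$. The boundary differs from the one in distributed synthesis, where two processes with incomparable information already cause undecidability.

Our contributions are:

- a characterization, valid on every architecture, of the specifications that have bounded finite-state monitors (Section 3);
- a decision and synthesis procedure for acyclic architectures, together with a tight logarithmic gap (Section 4);
- a proof that, on every cyclic architecture, combining verdicts cannot be algorithmically separated from linear communication (Sections 5.1–5.3); and
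- undecidability for closed formulas, for the expressiveness of the fragment of [2] at any fixed quantifier depth $r\ge2$, and for HyperLTL (Sections 5.4 and 5.5).

## 2 The Model and the Logic

Let $\mathcal L$ be a finite non-empty set of locations and $\mathsf{Act}$ a finite set of actions. For $X\subseteq\mathcal L$, put $\Sigma_X=\mathsf{Act}^X$; this is a one-letter alphabet if $X$ is empty. Put $\Sigma=\Sigma_{\mathcal L}$. A *hypertrace* is an element of $\Sigma^\omega$, and its positions are called *rounds*. For a word $w$ over $\Sigma$, we write $w_X$ for its projection to $\Sigma_X$. We use the same notation for sets of words.

### 2.1 The Logic Hyper-recHML

The formulas of Hyper-recHML [2] are given by

$$\varphi::=\mathsf{tt}\mid\mathsf{ff}\mid\varphi\wedge\varphi\mid\varphi\vee\varphi\mid\max x.\varphi\mid\min x.\varphi\mid x\mid\exists\pi.\varphi\mid\forall\pi.\varphi\mid\pi=\pi\mid\pi\ne\pi\mid[a_\pi]\varphi\mid\langle a_\pi\rangle\varphi .$$

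The variables $\pi$ range over locations. The formula $\langle a_\pi\rangle\varphi$ says that $\pi$ performs $a$ now and that $\varphi$ holds from the next round. The modality $[a_\pi]$ is its dual, and $\max$ and $\min$ are greatest and least fixed points. We write $\mathsf X\varphi$ for $\bigwedge_a[a_\pi]\varphi$, where $\pi$ is any available variable.

Hyper-maxHML is the fragment without $\min$. PHyper-maxHML further forbids quantifiers under modalities and fixed points.

A *specification* consists of $\mathsf{Act}$, a formula without free recursion variables, and an assignment of locations to its free location variables. It denotes a property $P\subseteq\Sigma^\omega$. Free variables allow a specification to name locations, as an architecture does. Closed formulas are treated in Section 5.4.

A finite word is *bad* for $P$ if it has no extension in $P$. We call $P$ a *safety* property if every hypertrace outside $P$ has a bad prefix. These are the violation-monitorable properties of [2]. We use two standard facts.

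- Expanding the quantifiers over $\mathcal L$ gives a formula of the linear-time $\mu$-calculus. Hence every specification denotes an effectively $\omega$-regular property [28]. For Hyper-maxHML this is a safety property [2].
- Every regular safety property that depends only on the locations in $G$ is effectively definable by a quantifier-free Hyper-maxHML formula with one variable per location of $G$. Indeed, a deterministic safety automaton is a system of greatest-fixed-point equations over $\mathsf X$ and the tests $\langle a_\pi\rangle\mathsf{tt}$.

### 2.2 Architectures

**Definition 2.1.** An *architecture* $\mathcal G$ is a set of non-empty subsets of $\mathcal L$, called *groups*, whose union is $\mathcal L$. It is *acyclic* if its groups can be listed as $G_1,\dots,G_s$ so that, for every $i>1$, there is $j<i$ with
$$G_i\cap(G_1\cup\dots\cup G_{i-1})\subseteq G_j .$$
Otherwise it is *cyclic*.

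This notion is also called $\alpha$-acyclicity. Two distinct locations are *adjacent* if some group contains both. By a theorem of Beeri, Fagin, Maier and Yannakakis [9], $\mathcal G$ is acyclic if and only if its adjacency graph has no chordless cycle of length at least four and every clique of that graph is contained in a group.

We write $\mathcal G_r$ for the architecture consisting of all $r$-element subsets of $\mathcal L$.

### 2.3 Decentralized Monitors

A monitor $M$ on $\mathcal G$ has one deterministic local monitor for each group. Each has a possibly infinite set of states and an initial state. Locations are only sources of events, and do not relay information between the groups that observe them.

A round with letter $A\in\Sigma$ proceeds as follows.

1. The local monitor of $G$ reads $A_G$. From its state and $A_G$, it decides whether to *call*.
2. If nobody calls, the round is *silent* and its transcript is empty. Otherwise, the first symbol of the transcript is the set of callers. The local monitors then take turns, in a fixed cyclic order, appending a symbol from $\{0,1,\mathsf{stop},\mathsf{no}\}$. Each symbol is a function of the sender's state, the letter it read, and the transcript so far. The exchange must terminate, and does so at the first $\mathsf{stop}$ or $\mathsf{no}$.
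3. Each local monitor updates its state from its old state, the letter it read, and the transcript.

The *history* of $M$ on a word is the sequence of transcripts, including the empty ones. Its *cost* is their total length. The *cost function* $m(N)$ is the maximum cost on words of length $N$. The monitor is *bounded* if $m$ is bounded, and *finite-state* if all its state sets are finite.

The monitor *rejects* a finite word if $\mathsf{no}$ occurs in the history. It is a *monitor for $P$* if it is sound and violation complete, that is, if a hypertrace has a rejected prefix exactly when it lies outside $P$. Such a monitor is *prompt* if there is a *delay* $d$ such that it rejects $wz$ whenever $w$ is bad and $|z|\ge d$.

**Remark 2.2.** The format of the exchange matters only up to a constant factor. To simulate point-to-point or multicast messages over a finite alphabet, a local monitor calls when it has something to send, and all local monitors are polled after each message.

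A *circuit property* for $\mathcal G$ is a positive Boolean combination of regular safety properties, each depending on one group only. It has a bounded finite-state monitor: each local monitor announces, once, the violation of each of its components, and $\mathsf{no}$ is issued when the combination becomes false. Expanding the quantifiers of a closed PHyper-maxHML formula of quantifier depth $r\le|\mathcal L|$ gives a circuit property for $\mathcal G_r$. This is the structure exploited by the synthesis in [2].

**Lemma 2.3.** *A finite-state monitor for $P$ is prompt, and its cost is either bounded or $\Omega(N)$. For $\omega$-regular $P$, it is decidable whether a given finite-state monitor is a bounded monitor for $P$.*

*Proof.* The tuples of local states form a finite deterministic automaton over $\Sigma$, say with $d$ states. Suppose that $w$ is bad, $|z|=d$, and $wz$ is not rejected. A state repeats along $z$, and iterating that loop gives a violating hypertrace that is never rejected. So $d$ is a delay.

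If some reachable cycle contains a non-silent round, the cost is $\Omega(N)$. Otherwise it is bounded. Finally, being a monitor for $P$ is an equality between two $\omega$-regular languages. ∎

## 3 Monitoring with Bounded Communication

Only safety properties have monitors, and safety of an $\omega$-regular property is decidable. The empty property is trivial to monitor. Throughout this section, $P$ is therefore a non-empty regular safety property, and $\mathcal G$ is arbitrary.

Let $Q$ be the state set of the minimal deterministic automaton for the bad words. Its states correspond to the residuals $w^{-1}P$. We write $q\cdot w$ for its transitions and $\bot$ for the empty residual, if there is one.

### 3.1 Joins and Histories

**Definition 3.1.** A *join* is a language of the form
$$\{w\in\Sigma^*\mid w_G\in R_G\text{ for all }G\in\mathcal G\},$$
where $R_G\subseteq\Sigma_G^*$. It is a *regular join* if all the $R_G$ are regular. A language is *decomposable* if it is a finite union of regular joins.

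Equivalently, a language is decomposable if it is a Boolean combination of regular languages that each depend on one group. Joins are closed under intersection. If $K$ is a join, so is $\{w\mid uwz\in K\}$ for all words $u,z$. The least join containing a language $K$ is obtained by taking $R_G=K_G$.

The following is the usual cut-and-paste property of protocols.

**Lemma 3.2.** *The words on which a monitor has a given history form a join. The number of histories with $N$ rounds and cost at most $m$ is at most $\binom{N+m}{m}\gamma^m$, where $\gamma$ depends only on $\mathcal G$.*

*Proof.* Suppose that, for each $G$, the word $w$ agrees on $G$ with some word $w^G$ that has history $\eta$. By induction on the rounds, and on the symbols within a round, the local monitor of $G$ behaves on $w$ as it does on $w^G$. It therefore calls and speaks as $\eta$ prescribes, so $w$ has history $\eta$.

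For the bound, write a history as a string with $N$ end-of-round markers, and pad it with a dummy symbol to length $N+m$. ∎

In particular, $2^{\Omega(N)}$ distinct histories of $N$ rounds require cost $\Omega(N)$.

### 3.2 From Formulas to Bounded Monitors

For states $q\ne\bot$ and $p$, define

$$
\begin{aligned}
I_q&=\{w\mid q\text{ is reachable from }q\cdot w\},\\
J_q&=\text{the least join containing }I_q,\\
K_{q,p}&=\{w\in J_q\mid q\cdot w=p\}.
\end{aligned}
$$

These languages are effectively regular, and $I_q$ and $J_q$ are prefix-closed. A word of $I_q$ stays in the strongly connected component of $q$. On a word of $J_q$, no single group can tell that this component has been left. We consider two conditions.

- **(S)** For every $q\neq\bot$, no infinite word with all its prefixes in $J_q$ has a prefix leading from $q$ to $\bot$.
- **(D)** For all $q\ne\bot$ and all $p$, the language $K_{q,p}$ is decomposable.

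Condition (S) asserts the emptiness of finitely many $\omega$-regular languages, so it is decidable.

**Theorem 3.3.** *$P$ has a bounded finite-state monitor on $\mathcal G$ if and only if (S) and (D) hold. In that case a monitor can be computed from decompositions of the $K_{q,p}$, and it has at most $|Q|$ non-silent rounds on every hypertrace.*

*Proof.* Let $M$ be a bounded finite-state monitor for $P$, and let $q\ne\bot$. Among the words leading to $q$, choose $u$ of maximum cost. By soundness, $u$ is not rejected. For $w\in I_q$, the word $uw$ extends to a word leading to $q$, so $M$ is silent on $w$ after $u$. By Lemma 3.2, the same holds for every $w\in J_q$. Violation completeness now gives (S).

For $w\in J_q$, the state of the local monitor of $G$ after $uw$ is computed by a finite automaton reading $w_G$, namely its update function with empty transcripts. The tuple of these states determines which continuations will be rejected. It therefore determines $(uw)^{-1}P$, and hence $q\cdot w$. The words of $J_q$ giving a fixed tuple form a regular join. This proves (D).

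Conversely, assume (S) and (D). Our monitor works in *epochs*. At the start of an epoch, all local monitors know the current state $q\ne\bot$. During the epoch, the local monitor of $G$ runs an automaton for $(I_q)_G$, and automata for its components in the decompositions of the $K_{q,p}$. It calls when the current letter takes its view of the epoch outside $(I_q)_G$.

The first call thus occurs on the first prefix $wA$ of the epoch that is not in $J_q$. Every local monitor then announces $A_G$ and the states of its automata after $w$. Since $w\in J_q$, these determine $q\cdot w$, and hence $q'=q\cdot wA$. If $q'=\bot$, the monitor says $\mathsf{no}$ and remains silent from then on. Otherwise a new epoch starts at $q'$.

As $wA\notin I_q$, the state $q$ is not reachable from $q'$. So there are at most $|Q|$ epochs. The monitor is sound by construction. If it failed to reject a violating hypertrace, the last epoch on that hypertrace would be infinite and would contradict (S). ∎

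**Example 3.4.** Let all groups be singletons, and let $P$ say that all traces perform their first $a$ in the same round, or never. The local monitors stay silent until an $a$ occurs, and compare their actions in that round. They never transmit a time, because the preceding silence already shows that no earlier $a$ occurred.

**Example 3.5.** Over $\{a,b\}$, the consensus formula
$$\varphi_a=\forall\pi.\max x.\big(\langle b_\pi\rangle x\vee\exists\pi'.(\pi'\ne\pi\wedge\langle a_{\pi'}\rangle x)\big)$$
of [2] forbids rounds with exactly one $a$. Let $A$ be a forbidden letter. Its restriction to any group $G\neq\mathcal L$ extends to a permitted letter. So, unless $\mathcal L$ is itself a group, $A^\omega$ witnesses the failure of (S). The decentralized synthesis of [2] does not cover $\varphi_a$, and this shows that no synthesis that combines the verdicts of proper groups can.

### 3.3 Monitors with Unbounded Memory

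For prompt monitors with slowly growing cost, a quantitative form of the same argument applies.

**Lemma 3.6.** *Suppose that $P$ has a prompt monitor of cost $o(\log N)$. Then (S) holds, and each $K_{q,p}\cap\Sigma^n$ is a disjoint union of at most $n^{o(1)}$ joins.*

*Proof.* Let $d$ be the delay and put $c=|Q|+d$. Fix $q\ne\bot$. For large $n$, the number $m=m(n^2)$ satisfies
$$|Q|+(m+1)(n+|Q|)+c\le n^2 .$$

Start with a word $u$ of length less than $|Q|$ leading to $q$. As long as some $w\in I_q\cap\Sigma^n$ has a non-silent round after $u$, replace $u$ by $uww'$, where $w'$ returns to $q$ and $|w'|<|Q|$. Each replacement increases the cost. By the displayed inequality, there are at most $m$ replacements.

At the end, $|u|+n+c\le n^2$, and after $u$ the monitor is silent on $I_q\cap\Sigma^n$. By Lemma 3.2 it is silent on $J_q\cap\Sigma^n$. Hence no word $uw$ with $w\in J_q\cap\Sigma^n$ is rejected. Since $n$ is arbitrarily large and $d$ is fixed, (S) follows.

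Define the *signature* of $w\in J_q\cap\Sigma^n$ to be the family of histories on $uwz$, for $z\in\Sigma^c$. Only the last $c$ rounds of these histories depend on $w$. By Lemma 3.2, there are $2^{O(m+1)}=n^{o(1)}$ signatures, and the words with a given signature form a join.

It remains to see that the signature determines $q\cdot w$. Suppose that $q\cdot w\ne q\cdot w'$. By minimality, and after exchanging the two words if necessary, there is $z_0$ of length at most $|Q|$ such that $uwz_0$ is bad and $uw'z_0$ is not. Extend $z_0$ to $z\in\Sigma^c$ so that $uw'z$ is still not bad. Then $uwz$ is rejected and $uw'z$ is not, so the signatures differ. ∎

## 4 Acyclic Architectures

By Theorem 3.3, we need to decide whether a regular language is decomposable. We show that on an acyclic architecture this can be tested one cut at a time.

### 4.1 Counting Rows

Let $K\subseteq\Sigma^*$ be regular, let $X,Y\subseteq\mathcal L$ be disjoint, and put $Z=\mathcal L\setminus(X\cup Y)$. We write words as triples $(x,y,z)$ accordingly. For $z\in\Sigma_Z^n$, let $K[z]$ be the $0/1$ matrix with rows $x\in\Sigma_X^n$ and columns $y\in\Sigma_Y^n$ whose entry is $1$ when $(x,y,z)\in K$.

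We say that $K$ is *thin across $(X,Y)$* if the number of distinct rows of $K[z]$ is bounded independently of $n$ and $z$. This is symmetric in $X$ and $Y$, since a $0/1$ matrix with $c$ distinct rows has at most $2^c$ distinct columns.

We use two published results.

- *Ambiguity* (Weber and Seidl [29]). It is decidable whether a nondeterministic finite automaton has a bounded number of accepting runs per word. If it does not, there are words $\alpha,\beta,\delta$, with $\beta$ non-empty, such that $\alpha\beta^j\delta$ has at least $j$ accepting runs for every $j$.
- *Factor-closed languages* (see Balogh and Bollobás [5]). A language closed under taking factors either has at least $j+1$ words of every length $j$, or has a bounded number of words of each length.

**Lemma 4.1.** *It is decidable whether $K$ is thin across $(X,Y)$. If the real rank of $K[z]$ is at most $|z|^{o(1)}$, uniformly in $z$, then $K$ is thin across $(X,Y)$.*

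*Proof.* Call $x$ a *representative for $z$* if it is lexicographically least among the words that give the same row of $K[z]$. Regular languages are effectively closed under Boolean operations and projection. So the language of pairs $(x,z)$ in which $x$ is a representative for $z$ is effectively regular.

Take a deterministic automaton for this language that records in its state the last letter of $x$, and erase $x$ from its labels. The resulting automaton has as many accepting runs on $z$ as $K[z]$ has distinct rows. The first claim follows from [29].

For the second claim, assume the rank bound, and suppose that $K$ is not thin. Choose $\alpha,\beta,\delta$ such that $K[\alpha\beta^j\delta]$ has at least $j$ distinct rows.

For states $s,s'$ of the minimal automaton of $K$, let $K^{s,s'}$ be the set of words leading from $s$ to $s'$. By minimality, it is a finite intersection of languages $u^{-1}Kv^{-1}$ and their complements. The matrices of $u^{-1}Kv^{-1}$ are submatrices of matrices of $K$. Complementation raises rank by at most one, and the rank of an entrywise product is at most the product of the ranks. Hence $K^{s,s'}[z]$ also has rank at most $|z|^{o(1)}$.

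Regard $B=\Sigma_X^{|\beta|}$ as an ordered alphabet. For $x\in B^j$, let $F(x)$ be the $0/1$ vector indexed by the triples $(s,s',y)$ that records whether $(x,y,\beta^j)\in K^{s,s'}$. These vectors span a space of dimension $\rho(j)\le j^{o(1)}$.

Call $x\in B^j$ *essential* if $F(x)$ is not a linear combination of the vectors $F(x')$ with $x'\in B^j$ lexicographically smaller. There are exactly $\rho(j)$ essential words of length $j$. For $b\in B$, both $F(bx)$ and $F(xb)$ are obtained from $F(x)$ by linear maps that depend only on $b$ and $j$. So if $x$ is not essential, neither are $bx$ and $xb$. The essential words are therefore closed under factors. Since $\rho(j)\le j$ for large $j$, the function $\rho$ is bounded, say by $R$.

A space of dimension at most $R$ contains at most $2^R$ vectors with entries in $\{0,1\}$. A row of $K[\alpha\beta^j\delta]$ is determined by the first $|\alpha|$ letters of its index, the last $|\delta|$ letters, and the vector $F$ of the part between them. So the number of distinct rows is bounded, a contradiction. ∎

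### 4.2 Synthesizing Monitors on Acyclic Architectures

A *cut* of $\mathcal G$ is a pair $(X,Y)$ of disjoint sets of locations such that no group meets both.

**Lemma 4.2.** *Let $\mathcal G$ be acyclic. A regular language $K$ is decomposable if and only if it is thin across every cut of $\mathcal G$. In that case a decomposition can be computed.*

*Proof.* Fix a cut $(X,Y)$ and a word $z$. Every group is contained in $X\cup Z$ or in $Y\cup Z$. So a join induces a rectangle, that is, a product of a set of rows and a set of columns. A union of $c$ rectangles has at most $2^c$ distinct rows. This proves the forward implication.

For the converse, list the groups as in Definition 2.1 and use induction on their number $s$. If $s=1$, every regular language is a regular join. Otherwise put
$$\mathcal L'=G_1\cup\dots\cup G_{s-1},\qquad X=G_s\setminus\mathcal L',\qquad Y=\mathcal L\setminus G_s,\qquad Z=G_s\cap\mathcal L' .$$
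Then $(X,Y)$ is a cut, and $Z\subseteq G_j$ for some $j<s$. Moreover, $\mathcal G'=\{G_1,\dots,G_{s-1}\}$ is an acyclic architecture on $\mathcal L'$.

Let $r_i(z)$ be the $i$th representative for $z$ in lexicographic order, if it exists. For each $i$, the graph of $r_i$ is effectively regular. By thinness, only $r_1,\dots,r_c$ are ever defined, for some $c$ that can be found by emptiness tests. Define the regular languages

$$
\begin{aligned}
A_i&=\{(x,z)\mid r_i(z)\text{ is defined and gives the same row of }K[z]\text{ as }x\},\\
K_i&=\{(y,z)\mid r_i(z)\text{ is defined and }(r_i(z),y,z)\in K\}.
\end{aligned}
$$

Then
$$K=\bigcup_{i\le c}\{w\mid w_{G_s}\in A_i\text{ and }w_{\mathcal L'}\in K_i\}.$$
By the induction hypothesis, it suffices to show that each $K_i$ is thin across every cut $(X',Y')$ of $\mathcal G'$.

Put $Z'=\mathcal L'\setminus(X'\cup Y')$. Since $Z\subseteq G_j$, the set $Z$ misses $X'$ or $Y'$. By symmetry, assume that it misses $Y'$. Then $(X\cup X',Y')$ is a cut of $\mathcal G$, and its remaining locations are again $Z'$.

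As $Z\subseteq X'\cup Z'$, a row index $x'$ and a parameter $z'$ determine the word $z$ on $Z$. Row $x'$ of $K_i[z']$ is zero if $r_i(z)$ is undefined. Otherwise it is row $(r_i(z),x')$ of $K[z']$. Since $K$ is thin across $(X\cup X',Y')$, there are boundedly many such rows. ∎

**Theorem 4.3.** *Let $\mathcal G$ be acyclic and let $P$ be a non-empty regular safety property. The following are equivalent.*

1. *$P$ has a bounded finite-state monitor on $\mathcal G$.*
2. *$P$ has a bounded prompt monitor on $\mathcal G$.*
3. *$P$ has a prompt monitor of cost $o(\log N)$ on $\mathcal G$.*
4. *Condition (S) holds, and every $K_{q,p}$ is thin across every cut of $\mathcal G$.*

*These conditions are decidable. When they hold, a bounded finite-state monitor can be computed.*

*Proof.* Lemma 2.3 gives $(1)\Rightarrow(2)$, and $(2)\Rightarrow(3)$ is immediate.

Assume (3). By Lemma 3.6, condition (S) holds and, for every cut, each matrix $K_{q,p}[z]$ is a disjoint union of at most $|z|^{o(1)}$ rectangles. Its rank is at most the number of rectangles, so Lemma 4.1 gives (4).

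Condition (4) is decidable by Lemma 4.1. It implies (1), effectively, by Lemma 4.2 and Theorem 3.3. ∎

**Example 4.4.** The bound $o(\log N)$ cannot be replaced by $O(\log N)$. Take two singleton groups. Let $P$ require that, when some location first performs $\#$, the last earlier occurrences of $a$ in the two traces are simultaneous or both absent. Exchanging two counters at that point costs $O(\log N)$. However, for the initial state $q$, the matrix of $K_{q,q}$ at length $n$ has $n+1$ distinct rows. So $P$ has no bounded prompt monitor.

## 5 Cyclic Architectures

Throughout this section, $\mathcal G$ is cyclic. The idea is easiest to see with three locations, carrying words $x$, $y$ and $b$, and the three groups of size two.

The words are divided into blocks. The group that sees $x$ and $y$ checks that each pair of blocks belongs to a given relation, and it knows a weight in $\{0,1\}$ for that pair. The word $b$, which this group does not see, selects some of the blocks. The property concerns the parity of the selected weights.

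If the weight has the form $f(x)+g(y)$, the other two groups each contribute one bit. If it does not, linear communication is needed. Which case holds will depend on the outcome of a computation.

### 5.1 The Core of a Cyclic Architecture

**Lemma 5.1.** *There are $h\ge3$ and pairwise disjoint non-empty sets $C_1,\dots,C_h\subseteq\mathcal L$ such that:*

1. *no group meets all the $C_i$;*
2. *for each $i$, some group meets every $C_j$ with $j\ne i$; and*
3. *each $C_i$ induces a connected subgraph of the adjacency graph.*

*Proof.* We use the characterization from [9] stated in Section 2.2. If some clique is contained in no group, take a minimal such clique. It has at least three elements, and we let the $C_i$ be its singletons. Otherwise there is a chordless cycle $\ell_1,\dots,\ell_n$ with $n\ge4$. Take $C_1=\{\ell_1\}$, $C_2=\{\ell_2\}$ and $C_3=\{\ell_3,\dots,\ell_n\}$. ∎

Fix such sets and let $C$ be their union. Any two of them are met by a common group, so $C$ is connected.

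We work with words over $\mathsf{Act}^h$, whose components we call *tracks*. A word over $\Sigma$ *spells* $v$ if, for each $i$, every location in $C_i$ carries track $i$ of $v$. We write $v^{-i}$ for $v$ with track $i$ removed.

Let $R_0,R_1$ be disjoint regular languages of words with at least two tracks, and put $R=R_0\cup R_1$. The pair is *checkable* if $R$ is an intersection of languages that each depend on at most two tracks. A *potential* for the pair consists of two functions $f,g$ into $\mathbb Z_2$ such that
$$f(v^{-2})+g(v^{-1})=i\qquad\text{for all }i\in\{0,1\}\text{ and }v\in R_i .$$
The potential is *regular* if $f^{-1}(1)$ and $g^{-1}(1)$ are regular.

For a pair with $h$ tracks, let $\#$ and $\natural$ be fresh actions. We use the same symbols for the letters that carry them on all tracks. Define the regular safety property

$$P(R_0,R_1)=\{T\in\Sigma^\omega\mid\text{no prefix of }T\text{ spells a word of }(R\,\natural)^*R_1\,\#\}.$$

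The restart symbol $\natural$ is needed only in Section 5.5.

**Lemma 5.2.** *Let $(R_0,R_1)$ be a checkable pair with $h$ tracks. If it has a potential, then $P(R_0,R_1)$ has a bounded prompt monitor. If it has a regular potential, then $P(R_0,R_1)$ is a circuit property.*

*Proof.* Put $D=(R\,\natural)^*R\,\#$. For each group $G$ meeting $C$, let $\tau_G$ be the first round in which a location of $G\cap C$ performs $\#$. Let $U_G$ be the event that $\tau_G$ exists and that the view of $G$ up to $\tau_G$ is the projection of a word spelling a member of $D$.

If a prefix spells a member of $D$, all the $U_G$ hold. Conversely, suppose that they all hold. Since $C$ is connected, the rounds $\tau_G$ coincide. Since each $C_i$ is connected, the prefix up to that round spells some word $v$. Any two tracks of $v$ are seen by one group. So the occurrences of $\natural$ are aligned, and checkability gives $v\in D$.

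By Lemma 5.1, some group sees all tracks except the second. For $e\in\{0,1\}$, let $V_e$ be the event that this group sees $\#$, and that $f$ has value $e$ on the segment between the last preceding $\natural$ (or the start) and the first $\#$. Here each track is read at one fixed location of the group. Define $W_e$ in the same way, using $g$ and a group that sees all tracks except the first. The complement of $P(R_0,R_1)$ is
$$\bigcap_G U_G\ \cap\ \big((V_0\cap W_1)\cup(V_1\cap W_0)\big).$$

Each of these events is recognized by one group after a finite prefix, and has to be announced at most once. A word is bad only if it already has a forbidden prefix, because any other word can be continued without $\#$. So we obtain a bounded monitor with delay zero.

If the potential is regular, the complements of the events are regular safety properties, and we obtain a circuit property. ∎

### 5.2 From Computations to Potentials

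The next construction records the history of a computation to make it reversible [10]. Reversible machines are used in a similar way for colouring problems in [6].

**Lemma 5.3.** *From a deterministic Turing machine $\mathcal T$, one can compute disjoint languages $E_0,E_1$ of non-empty two-track words, definable in first-order logic with order, such that:*

1. *if $\mathcal T$ halts and rejects on the empty input, then $(E_0,E_1)$ has a regular potential;*
2. *if $\mathcal T$ accepts the empty input, then $(E_0,E_1)$ has no potential.*

*Proof.* We may assume that the tape is one-way infinite and that the initial state is not accepting. A *snapshot* of width $n$ is a word of length $n$ whose letters have two components. The first component describes $n$ tape cells, exactly one of which carries the head and the state. The second is a list of transitions, padded with blanks.

A snapshot is *initial* if it has the initial configuration and the empty list. It is *accepting* if its state is. For snapshots of equal width, write $c\to c'$ if $c'$ results from performing the next transition and appending it to the list, provided that both changes fit within the width. The last list entry tells how to undo a step. So every snapshot has at most one predecessor, and initial snapshots have none.

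Let $E_0$ consist of the pairs of snapshots $(c,c')$ with $c=c'$ or $c\to c'$. Let $E_1$ consist of the pairs $(c,c')$ of equal width with $c$ accepting and $c'$ initial. These languages are disjoint. They are first-order definable, since a step changes only the cells at and next to the head and the first blank of the list.

Suppose that $\mathcal T$ rejects, and let $S$ be the set of snapshots reachable from initial ones. Apart from finitely many words, $S$ consists of finitely many fixed words followed by arbitrarily many blanks, so it is regular. It is closed under successors and, by uniqueness, under predecessors. It contains every initial snapshot and no accepting one. Taking both $f$ and $g$ to be its indicator function gives a potential.

Suppose that $\mathcal T$ accepts. For a large enough width there is a path $c_0\to\dots\to c_n$ from an initial snapshot to an accepting one. A potential would satisfy $g(c_i)=f(c_i)$ for $i\le n$ and $f(c_i)=g(c_{i+1})$ for $i<n$. Hence $f(c_n)=g(c_0)$, which contradicts $(c_n,c_0)\in E_1$. ∎

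For $(x,y)\in E_i$, we write $\mathrm{wt}(x,y)=i$ and call it the *weight* of the pair.

### 5.3 Linear Communication

We now amplify the absence of a potential. The proof combines a spectral bound for a signed cycle, familiar from odd-cycle games [15], with the Cauchy–Schwarz argument of Babai, Nisan and Szegedy [4].

**Lemma 5.4.** *Suppose that $(E_0,E_1)$ has no potential, and let $n\ge2$. There are a finite non-empty set $O\subseteq E_0\cup E_1$ of words of one common length and a number $\lambda<1$ with the following property.*

*For any $t\geq 1$, draw $(x_1,y_1),\dots,(x_t,y_t)$ from $O$ and $b^3,\dots,b^n$ from $\{0,1\}^t$, all uniformly and independently. Write $\mathbf x=(x_j)_j$ and $\mathbf y=(y_j)_j$, and put*
$$\chi=(-1)^{\sum_j\mathrm{wt}(x_j,y_j)\,b^3_j\cdots b^n_j}.$$
*Let $\phi_1,\dots,\phi_n$ be functions of $(\mathbf x,\mathbf y,b^3,\dots,b^n)$ with values in $[-1,1]$, where $\phi_i$ does not depend on the $i$th argument. Then*
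$$|\mathbb E[\chi\,\phi_1\cdots\phi_n]|\le\lambda^t .$$

*Proof.* View $E_0\cup E_1$ as a weighted bipartite graph. If every cycle had even weight, propagating values along a spanning forest would give a potential. So there is a simple cycle of odd weight, say with $p$ vertices on each side. Let $O$ be its set of $2p$ edges. All its vertices have the same length.

Let $H$ be the $p\times p$ matrix with entry $\frac12(-1)^{\mathrm{wt}(x,y)}$ at each $(x,y)\in O$, and zero elsewhere. Order the rows and columns along the cycle. Then $H=\frac12 D(I+U)$, where $D$ is a diagonal sign matrix and $U$ is a signed cyclic permutation matrix. The weight of the cycle is odd, so $U^p=-I$. Thus $U$ is orthogonal and does not have eigenvalue $1$. Consequently the operator norm $\theta=\|H\|$ is less than $1$. The same matrix without signs has norm $1$.

Operator norms multiply under tensor products. So, for all $S\subseteq\{1,\dots,t\}$ and all functions $F,F'$ with values in $[-1,1]$,
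$$\Big|\mathbb E\Big[(-1)^{\sum_{j\in S}\mathrm{wt}(x_j,y_j)}F(\mathbf x)F'(\mathbf y)\Big]\Big|\le p^{-t}\,\theta^{|S|}\,\|F\|_2\|F'\|_2\le\theta^{|S|}.\tag{1}$$
This proves the case $n=2$.

Let $e=n-2\ge1$ and $\Psi=\chi\phi_1\phi_2$. Fix $(\mathbf x,\mathbf y)$ and apply Cauchy–Schwarz once for each $i\ge3$. That application removes the factors arising from $\phi_i$ and replaces $b^i$ by two independent copies $b^{i,0},b^{i,1}$. Averaging over $(\mathbf x,\mathbf y)$ and using Jensen's inequality, we obtain
$$|\mathbb E[\chi\,\phi_1\cdots\phi_n]|^{2^e}\le\mathbb E\prod_{\varepsilon_3,\dots,\varepsilon_n\in\{0,1\}}\Psi(\mathbf x,\mathbf y,b^{3,\varepsilon_3},\dots,b^{n,\varepsilon_n}).$$

Now fix the copies, and let $S$ be the set of indices $j$ such that $b^{i,0}_j\ne b^{i,1}_j$ for every $i\geq 3$. The factors $\chi$ multiply to $(-1)^{\sum_{j\in S}\mathrm{wt}(x_j,y_j)}$. The factors $\phi_2$ multiply to a function of $\mathbf x$, and the factors $\phi_1$ to a function of $\mathbf y$. So (1) applies.

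Each index belongs to $S$ independently with probability $2^{-e}$. The right-hand side is therefore at most
$$\mathbb E\,\theta^{|S|}=\big(1-(1-\theta)2^{-e}\big)^t .$$
Taking $2^e$th roots gives $\lambda$. ∎

**Theorem 5.5.** *Let $\mathcal G$ be cyclic. From a Turing machine $\mathcal T$, one can compute a quantifier-free Hyper-maxHML specification $P_{\mathcal T}$ such that:*

1. *if $\mathcal T$ halts and rejects, then $P_{\mathcal T}$ is a circuit property for $\mathcal G$;*
2. *if $\mathcal T$ accepts, then every prompt monitor for $P_{\mathcal T}$ on $\mathcal G$ has cost $\Omega(N)$.*

*Proof.* Take $(E_0,E_1)$ from Lemma 5.3. A *block* carries a pair $(x,y)\in E_0\cup E_1$ on tracks 1 and 2, and a constant bit $b^i$ on each track $i\ge3$. It ends with a fresh separator on all tracks. Its *value* is $\mathrm{wt}(x,y)\,b^3\cdots b^h$. Let $R_i$ consist of the concatenations of blocks whose values sum to $i$ modulo 2. This pair is regular and checkable. Put $P_{\mathcal T}=P(R_0,R_1)$.

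Suppose that $(f,g)$ is a potential for $(E_0,E_1)$. Summing $f(x)\,b^3\cdots b^h$ and $g(y)\,b^3\cdots b^h$ over the blocks gives a potential for $(R_0,R_1)$. It is regular if $(f,g)$ is. So claim (1) follows from Lemmas 5.2 and 5.3.

Suppose that $(E_0,E_1)$ has no potential, and let $M$ be a monitor for $P_{\mathcal T}$ with delay $d$. Apply Lemma 5.4 with $n=h$. Each random input determines a word $v$ of $t$ blocks. Run $M$ on the word that spells $v\,\#^{d+1}$ and carries a fixed constant action outside $C$. All these words have the same length $N_t=\Theta(t)$. The monitor rejects exactly when $\chi=-1$. Hence $\chi$ is constant on the inputs with any given history.

By Lemma 3.2, the indicator of a given history is a product of functions that each depend on the view of one group. By Lemma 5.1, each group misses some track. The indicator therefore has the form $\phi_1\cdots\phi_h$ required by Lemma 5.4. It follows that every history has probability at most $\lambda^t$, so there are at least $\lambda^{-t}$ histories.

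Lemma 3.2 gives $m(N_t)=\Omega(N_t)$. The lengths $N_t$ form an arithmetic progression and $m$ is monotone, so $m(N)=\Omega(N)$. This proves claim (2). ∎

**Remark 5.6.** Two actions suffice in Theorem 5.5. Fix a surjection from the binary words of some length onto $\mathsf{Act}$, and take the inverse image of $P_{\mathcal T}$ under the induced decoding of each trace. Inverse images of circuit properties are circuit properties. The lower bound is proved on the encoded words in the same way.

We can now prove the main result.

*Proof of Theorem 1.1.* If $\mathcal G$ is acyclic, items (2)–(4) follow from Theorem 4.3, after testing whether the specification denotes a non-empty safety property.

Let $\mathcal G$ be cyclic. The machines that accept the empty input and those that halt and reject it are recursively inseparable. By Theorem 5.5 and Lemma 2.3, a decision procedure for item (2) or item (3) would separate them. So both items fail.

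Suppose that item (4) holds. Given $\mathcal T$, run two searches in parallel: one for a cycle of odd weight in $E_0\cup E_1$, and one for a bounded finite-state monitor for $P_{\mathcal T}$. The second search is effective by Lemma 2.3.

If $(E_0,E_1)$ has no potential, the first search succeeds, and the second fails by the proof of Theorem 5.5. If it has a potential, the first search fails, and the second succeeds by Lemma 5.2 and item (4). We can thus decide whether a potential exists. By Lemma 5.3, this again separates the two sets of machines, a contradiction. ∎

The same boundary holds for finite words.

**Corollary 5.7.** *Decomposability of regular languages on an architecture is decidable if and only if the architecture is acyclic. In particular, it is undecidable whether a ternary automatic relation is a Boolean combination of binary automatic relations.*

*Proof.* The acyclic case follows from Lemmas 4.1 and 4.2.

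In the cyclic case, take $R_0,R_1$ from the proof of Theorem 5.5, and let $K$ consist of the words that spell a member of $R_1$. As in Lemma 5.2, the words that spell a member of $R_0\cup R_1$ form a regular join. If $\mathcal T$ rejects, the regular potential therefore gives a decomposition of $K$.

If $\mathcal T$ accepts, consider the random inputs of Lemma 5.4. Every join contained in $K$ has probability at most $\lambda^t$. Taking all $\phi_i=1$ shows that $K$ has probability at least $(1-\lambda^t)/2$. So $K$ is not a finite union of joins.

The last claim is the case of $\mathcal G_2$ on three locations, because equality of lengths is a binary automatic relation. ∎

### 5.4 Closed Formulas

A closed formula is invariant under permutations of the locations. It is therefore naturally paired with the symmetric architectures $\mathcal G_r$, as in [2]. Let $\mathcal L=\{1,\dots,k\}$. The architecture $\mathcal G_r$ is acyclic for $r=1$ and for $r=k$, and cyclic otherwise.

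**Theorem 5.8.** *Let $2\le r<k$. For closed formulas $\forall\pi_1\dots\forall\pi_k.\psi$, with $\psi$ a quantifier-free Hyper-maxHML formula, both of the following are undecidable:*

1. *whether the formula has a bounded finite-state monitor on $\mathcal G_r$;*
2. *whether it is equivalent over $\mathcal L$ to a closed PHyper-maxHML formula of quantifier depth at most $r$.*

*Proof.* Let $\psi_{\mathcal T}$ define $P_{\mathcal T}$ when each $\pi_i$ denotes location $i$. Choose distinct actions $a^1,\dots,a^k$ to serve as labels, enlarging $\mathsf{Act}$ beforehand if necessary. Put
$$\varphi_{\mathcal T}=\forall\pi_1\dots\forall\pi_k.\Big(\bigvee_{i\le k}[a^i_{\pi_i}]\mathsf{ff}\ \vee\ \mathsf X\psi_{\mathcal T}\Big).$$
If some label is missing from the first round, this formula is true. Otherwise the first round labels the locations bijectively. The formula then requires the rest of the hypertrace, renamed accordingly, to satisfy $P_{\mathcal T}$.

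Suppose that $\mathcal T$ accepts. A monitor for $\varphi_{\mathcal T}$, started in the states it reaches after the identity labelling, is a monitor for $P_{\mathcal T}$. So $\varphi_{\mathcal T}$ has no bounded finite-state monitor. In particular it is not a circuit property, and both questions have a negative answer.

Suppose that $\mathcal T$ rejects. Then $\psi_{\mathcal T}$ is equivalent to a positive Boolean combination of quantifier-free Hyper-maxHML formulas, each using the variables of one group. Replace each such formula $\psi$, belonging to a group $G$, by
$$\forall(\pi_i)_{i\in G}.\Big(\bigvee_{i\in G}[a^i_{\pi_i}]\mathsf{ff}\ \vee\ \mathsf X\psi\Big),$$
and call the resulting combination $\varphi'$. Then $\varphi_{\mathcal T}$ is equivalent to $\varphi'\vee\bigvee_{i\le k}\forall\pi.[a^i_\pi]\mathsf{ff}$, which has quantifier depth $r$. So both questions have a positive answer. Recursive inseparability completes the proof. ∎

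### 5.5 HyperLTL

The property $P_{\mathcal T}$ counts modulo 2, which LTL and HyperLTL [13] cannot do. For finite-state monitors, the counting can be removed.

**Theorem 5.9.** *On every cyclic architecture, the existence of a bounded finite-state monitor is undecidable for safety properties given by LTL formulas over the atoms "location $\ell$ performs $a$". On $\mathcal G_r$ with $2\le r<|\mathcal L|$, it is undecidable for universal HyperLTL sentences.*

*Proof.* Starting from $(E_0,E_1)$, we define pairs $(R_0^n,R_1^n)$ with $n$ tracks, for $2\le n\le h$. We write $R^n=R_0^n\cup R_1^n$.

A *flagged block* is a two-track word consisting of a pair $(x,y)\in E_0\cup E_1$, a separator, a pair $(\alpha,\alpha')$ of bit strings of equal length, and a second, different separator. Its *flag* is $0$ if $\alpha=\alpha'$, and $1$ otherwise. Consider the non-empty sequences of flagged blocks in which every flag equals the preceding flag plus the weight of its own block, modulo 2, starting from $0$. Let $R_i^2$ consist of those sequences whose last flag is $i$.

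A word of $R^{n+1}$ is a sequence of words from $R^n$, each followed by a new separator on all $n+1$ tracks. Track $n+1$ is constantly $1$ along exactly one of these words, called *marked*, and constantly $0$ along the others. The sequence belongs to $R_i^{n+1}$ if its marked word belongs to $R_i^n$.

These languages are first-order definable: $\alpha=\alpha'$ is a letterwise test, and the condition on flags relates only consecutive blocks. Hence $P=P(R_0^h,R_1^h)$ is effectively definable in LTL, by Kamp's theorem [21].

Track 1 carries all the separators. So membership in $R^h$ is a conjunction of conditions on the pairs of tracks $(1,j)$, and the pair $(R_0^h,R_1^h)$ is checkable.

Suppose that $\mathcal T$ rejects. Summing a regular potential for $(E_0,E_1)$ over the blocks gives one for $(R_0^2,R_1^2)$. Applying a regular potential at level $n$ to the marked word gives one at level $n+1$. By Lemma 5.2, $P$ is a circuit property.

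Suppose that $\mathcal T$ accepts. We prove the following by induction on $n$.

> **Claim.** For all finite-index congruences $\approx_1,\dots,\approx_n$ on words with $n-1$ tracks, there are $v_0\in R_0^n$ and $v_1\in R_1^n$ such that $v_0^{-i}\approx_i v_1^{-i}$ for every $i$.

For $n=2$, choose distinct bit strings $\alpha\approx_1\alpha'$ of equal length. Encode the flags by $(\alpha,\alpha)$ and $(\alpha,\alpha')$. Every input $(\mathbf x,\mathbf y)$ of Lemma 5.4 then gives a word of $R^2$. The class of its first track depends only on $\mathbf x$, and the class of its second track only on $\mathbf y$. If the claim failed, $\chi$ would be constant on the inputs with any given pair of classes. Each of these finitely many sets would have probability at most $\lambda^t$, which is impossible for large $t$.

For the step, let $\approx_1,\dots,\approx_{n+1}$ be given. For $i\le n$, identify two words if they become $\approx_i$-equivalent both when a constant-$0$ last track is added and when a constant-$1$ last track is added. This is a finite-index congruence. Let $v_0,v_1$ be given by the induction hypothesis for these congruences.

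With track $i\le n$ removed and the separator appended, the unmarked copies of $v_0$ and $v_1$ have a common $\approx_i$-class $a_i$. Their marked copies have a common class $c_i$. Choose $e\ge1$ such that every $a_i^e$ is idempotent. Form a sequence of $3e+1$ words, all equal to $v_0$ except that the one in position $2e+1$ is $v_1$.

Marking position $e+1$ gives a word of $R_0^{n+1}$, and marking position $2e+1$ gives a word of $R_1^{n+1}$. Without track $n+1$, these two words are equal. Without track $i\le n$, their classes are $a_i^ec_ia_i^{2e}$ and $a_i^{2e}c_ia_i^e$, which coincide. This proves the claim.

Now let $M$ be a bounded finite-state monitor for $P$. Fix a constant action outside $C$, and identify words with the words they spell. Choose $u\in(R^h\,\natural)^*$ of maximum cost. After $u$, the monitor is silent on every $v\in R^h$.

A group that misses $C_i$ therefore computes its state after $uv$ by a finite automaton reading $v^{-i}$. Let $\approx_i$ be the intersection of the transition congruences of these automata. Every group misses some $C_i$. So the claim gives $v_0\in R_0^h$ and $v_1\in R_1^h$ such that $uv_0$ and $uv_1$ lead to the same tuple of states, and neither has been rejected. But $uv_0\#^\omega$ satisfies $P$ and $uv_1\#^\omega$ does not, a contradiction.

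The first statement follows by recursive inseparability. For the second, use the labelling in the proof of Theorem 5.8, which needs only universal quantifiers, Boolean connectives and $\mathsf X$. ∎

## 6 Conclusion

We have determined the architectures on which decentralized monitors with bounded communication can be found by an algorithm. On acyclic architectures, their existence is decidable for all of Hyper-recHML and they can be synthesized. For prompt monitors, neither unlimited memory nor sublogarithmic communication enlarges the class of monitorable specifications. On cyclic architectures, both decidability and the sufficiency of finite memory fail.

This also bears on the search in [2] for a maximality result. The fragment handled there has a simple syntax. Yet already for three locations and two nested quantifiers, one cannot decide whether a formula is equivalent to one in that fragment.

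**Future work.** We have not determined the exact complexity of the decision procedure in Theorem 4.3. Our positive result also lets the local monitors hear a bounded number of messages. If only a verdict circuit is allowed, the problem remains undecidable on cyclic architectures by Theorem 5.5, but we leave it open on acyclic architectures with overlapping groups. Other directions are randomized monitors, and systems without common rounds, in which silence carries less information.

**Related Work.** Verdict circuits for hyperproperties were introduced in [1], and communication within groups in [2]. Finkbeiner, Hahn, Stenger and Tentrup [19] decide monitorability of HyperLTL for a central observer of a fixed number of traces. Decentralized algorithms for LTL and for regular languages [8, 18] aim to reduce communication, but do not decide whether a specification can be monitored with a bounded amount. Counting the messages sent during continuous observation is standard in distributed functional monitoring [16], which studies numerical functions of streams.

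Pnueli and Rosner [24] proved distributed synthesis undecidable, and Finkbeiner and Schewe [20] characterized its decidable architectures by the absence of information forks. In decentralized control, condition (S) is reminiscent of co-observability [25]. Tripakis [27] proved joint observability undecidable. His observers see projections that erase events, so that the interleaving is lost. Our observers share the rounds, and undecidability comes from the way their views overlap.

For disjoint groups, decomposability is closely related to recognizability, or monadic decomposability, of automatic relations. That problem is decidable [7, 11, 23], and the use of least representatives in Section 4 comes from this line of work. To our knowledge, overlapping groups have not been classified before. The essential words in Lemma 4.1 follow the proof of Bergman's gap theorem for the growth of algebras [22]. Reducing a cyclic hypergraph to a clique or a chordless cycle is a standard use of [9]; see, for example, [3].

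Barceló, Figueira and Morvan [6] proved regular colourability of automatic graphs undecidable for each fixed number of at least two colours, and Cuvelier and Morvan [17] extended this to a dichotomy for homomorphism problems. Lemma 5.3 is a variant of the reductions used for those problems. Finally, the communication complexity of regular languages has been studied for two parties [26] and for several parties with overlapping views [12]. Those works distribute the positions of one finite word among the parties, whereas an architecture distributes the traces of an ongoing execution.
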